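\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem*{ques*}{Question}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ur}{\mathrm{ur}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Class field towers of division fields]{Division fields with infinite $p$-class field tower\\ for all large $p$}
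\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a nonzero abelian variety over $\Q$ of rank at least $5\dim A$. We prove that $\Q(A[p])$ has an infinite Hilbert $p$-class field tower for all large primes $p$, and we give an elliptic curve for which this holds for every odd $p$. The towers come from noncommutative deformations of mod $p$ Galois representations.
\end{abstract}

\maketitle

Since the work of Golod and Shafarevich \cite{GS}, the usual way to give a number field an infinite class field tower has been to make many primes ramify in it. The fields cut out by the torsion points of an abelian variety are of the opposite kind. Their degrees are large and few primes ramify in them, and little is known about their towers.

The study of these towers was begun by Joshi and McLeman \cite{JM}. Their work leaves open the case of prime level, even in the following form.

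\begin{ques*}
Is there an abelian variety $A$ over $\Q$ such that $\Q(A[p])$ has an infinite class field tower for all large primes $p$?
\end{ques*}

For an elliptic curve $E/\Q$ without complex multiplication, Joshi and McLeman show that $\Q(E[N])$ has an infinite tower for almost all $N$ prime to a constant depending on $E$. The tower is inherited from $\Q(\zeta_N)$, through results of Furuta \cite{Furuta} and Shparlinski \cite{Shparlinski} which need $N$ to have many prime factors. In prime level they obtain infinitely many $p$, all of the form $x^2+3x+9$, but only under a conjecture of Hardy and Littlewood.

Rational points are a second source of unramified extensions. Sairaiji and Yamauchi \cite{SY}, Prasad and Shekhar \cite{PS} and Dainobu \cite{Dainobu}, among others, have used them to bound the class group of $\Q(E[p])$ from below. A curve of rank $r$ contributes at most $2r$ to the $p$-rank in this way. When the Galois group is $\GL_2(\F_p)$, the classical Golod--Shafarevich criterion asks for a $p$-rank of about $\sqrt2\,p^2$. For a fixed curve, this route therefore reaches only finitely many primes.

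We show that a bounded number of points is nevertheless enough, and so answer the question affirmatively (Theorem \ref{abvar}).

\begin{thm*}
Let $A$ be an abelian variety of dimension $g\geq1$ over a number field $K$ of degree $n$. Put $C=4$ if $K$ has a real place and $C=6$ otherwise. If
\[ \rank A(K)\geq g\,(n+C\sqrt n), \]
then $K(A[p])$ has an infinite Hilbert $p$-class field tower for all but finitely many primes $p$.
\end{thm*}

In particular, the conclusion holds for every elliptic curve over $\Q$ of rank at least $5$, with or without complex multiplication. We prove in addition that the Galois group of the tower is not $p$-adic analytic. Equivalently \cite[Chapter 8]{DDMS}, the class groups of the number fields in the tower have unbounded $p$-rank.

For elliptic curves the exceptional primes can be controlled (Theorem \ref{ellcurve}). The curve
\[ E_0:\ y^2+y=x^3-79x+342, \]
of prime conductor $19047851$, has no odd exceptional prime at all. The Table compares the $p$-rank that our rational points supply for $L=\Q(E_0[p])$ with the least $p$-rank $d$ satisfying the classical criterion $d\geq2+2\sqrt{[L:\Q]/2+1}$.

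\begin{table}[h]
\[
\begin{array}{c|c|c|c}
p & [L:\Q] & \text{$p$-rank supplied} & \text{$p$-rank required classically}\\ \hline
3\rule{0pt}{2.5ex} & 48 & 8 & 12\\
5 & 480 & 8 & 34\\
7 & 2016 & 8 & 66\\
11 & 13200 & 8 & 165
\end{array}
\]
\begin{center}
\textbf{Table}: The first division fields of $E_0$, each with infinite $p$-class field tower
\end{center}
\end{table}

The method is easiest to describe for an elliptic curve. An unramified class in $H^1(\Q,E[p])$ gives an extension between any two consecutive terms of the cycle
\[ \F_p,\quad E[p],\quad \F_p(1),\quad E[p](1),\quad \F_p(2),\quad\dots \]
of length $2(p-1)$. We deform these representations simultaneously over a noncommutative ring, and ignore all other representations of $\GL_2(\F_p)$. The relations of this ring are spread around the cycle. In each degree they outnumber the generators by an amount independent of $p$, so a weighted Golod--Shafarevich inequality applies uniformly in $p$.

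Each ingredient has precedents. Galois symmetry was used to force relations into high degree by Koch and Venkov \cite{KV}, and later by Schoof \cite{Schoof} and by Kisilevsky and Labute \cite{KL}. Noncommutative deformations of a family of modules are due to Laudal \cite{Laudal}, and the count of relations under local conditions follows the commutative theory of Mazur \cite{Mazur} and B\"ockle \cite{Boeckle}. Our degrees are a mod $p$ counterpart of the weights of Hain and Matsumoto \cite{HM}.

Section 1 recalls the Golod--Shafarevich inequality in the form we need. Section 2 constructs the deformation and bounds its relations. Section 3 treats elliptic curves and then abelian varieties. In Section 4 we explain why our argument stops at rank $5$.

\section{A review of the Golod--Shafarevich inequality}

We need the weighted inequality of Vinberg and Koch (see Ershov \cite{Ershov}) for path algebras. A version for graded path algebras appears in Etingof and Eu \cite{EE}. Our relations are not homogeneous, so we include the proof.

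Let $k$ be a finite field, and let $T$ be the completed path algebra over $k$ of a finite quiver with vertex set $\Sigma$. Let $e_a$ be the idempotent of $a\in\Sigma$ and $\fm$ the ideal generated by the arrows. An element of $e_aTe_b$ is said to have \emph{type} $(a,b)$. Give each arrow $x$ an integer degree $\deg x\geq1$, and let $F^j$ be the closed span of the paths of degree at least $j$. Thus $F^j\supseteq\fm^j$, and $F^j=T$ for $j\leq0$.

Let $\fa$ be the closed two-sided ideal generated by finitely many elements $r\in\fm$, each having a type and each assigned an integer $\deg r\geq1$ with $r\in F^{\deg r}$. Put $\Lambda=T/\fa$, and write $\fm$ and $F^j$ also for their images in $\Lambda$. For $0<t<1$, define
\begin{equation}\label{Pab}
P_{ab}(t)=\delta_{ab}-\sum_{x\text{ of type }(a,b)}t^{\deg x}+\sum_{r\text{ of type }(a,b)}t^{\deg r}.
\end{equation}

\begin{lem}\label{GSlemma}
Suppose that there are $t\in(0,1)$ and positive real numbers $u_b$ such that $\sum_bP_{ab}(t)u_b\leq0$ for every $a\in\Sigma$. Then $\dim_k\Lambda/\fm^j$ is not bounded by a polynomial in $j$.
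\end{lem}

\begin{proof}
Let $c_b(j)=\dim_k(\Lambda/F^{j+1})e_b$, which is zero for $j<0$. Fix $j\geq0$. Sorting paths by their last arrow gives
\[ \fm e_b/(\fa\fm+F^{j+1})e_b\;\cong\;\bigoplus_a\ \bigoplus_{x\text{ of type }(a,b)}(\Lambda/F^{j+1-\deg x})e_a. \]
The image of $\fa e_b$ in this space is the sum of the images of the modules $Tr$, for $r$ of type $(a,b)$ and $a$ arbitrary. Right multiplication by $r$ carries $\fa$ into $\fa\fm$ and $F^{j+1-\deg r}$ into $F^{j+1}$. So the image of $Tr$ has dimension at most $c_a(j-\deg r)$. The quotient by the image of $\fa e_b$ has dimension $c_b(j)-1$, whence
\[ c_b(j)-\sum_a\sum_{x\text{ of type }(a,b)}c_a(j-\deg x)+\sum_a\sum_{r\text{ of type }(a,b)}c_a(j-\deg r)\geq1. \]
If $\dim_k\Lambda/\fm^j$ is polynomially bounded, the series $h_a=\sum_jc_a(j)t^j$ converge to positive numbers. Multiplying the last inequality by $t^j$ and summing, we get $\sum_ah_aP_{ab}(t)>0$ for every $b$. Hence $\sum_{a,b}h_aP_{ab}(t)u_b>0$, contrary to the hypothesis.
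\end{proof}

\section{Deformations with no new ramification}

From now on $p$ is an odd prime, $k$ is a finite field of characteristic $p$, and $K$ is a number field of degree $n$. For a finite place $v$ of $K$, let $G_v$ be the absolute Galois group of $K_v$ and $I_v$ its inertia subgroup. For a finite-dimensional Galois module $H$ over $k$, let $H^1_\ur(K_v,H)$ be the kernel of restriction from $H^1(G_v,H)$ to $H^1(I_v,H)$. We write $H^*$ for the linear dual of $H$, and put
\begin{align*}
s(H)&=\dim_k\ker\Bigl(H^1(K,H)\to\prod_{v\nmid\infty}H^1(I_v,H)\Bigr),\\
\alpha(H)&=\sum_{v\mid\infty}\dim_kH^0(K_v,H),\qquad \varepsilon(H)=\dim_kH^0(K,H^*(1)).
\end{align*}

Let $(M_a)_{a\in\Sigma}$ be a finite family of pairwise nonisomorphic, absolutely irreducible representations of $\Gal(\overline K/K)$ over $k$. Let $L$ be the finite Galois extension of $K$ that they cut out, and put $H_{ab}=\Hom_k(M_b,M_a)$. Fix a finite set $S$ of places containing those above $p$ and $\infty$ and those ramified in $L$. Let $S_0$ be the set of finite places in $S$, and $G$ the Galois group of the maximal extension of $K$ unramified outside $S$. The classes counted by $s(H_{ab})$ lie in $H^1(G,H_{ab})$.

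\subsection*{Rigid lifts}

Let $T$ be the completed path algebra of the quiver on $\Sigma$ with $s(H_{ab})$ arrows of type $(a,b)$. To these arrows $x$ we attach cocycles $z_x:G\to H_{ab}$ representing a basis of the everywhere unramified classes.

If $R$ is the quotient of $T$ by a closed ideal contained in $\fm$, we put
\[ \Mat(R)=\bigoplus_{a,b}e_aRe_b\otimes_kH_{ab}. \]
This is a profinite ring under multiplication in $R$ and composition of linear maps. We define $\Mat(J)$ in the same way for an ideal $J$ of $R$; note that $\Mat(\fm)^j=\Mat(\fm^j)$. The ring $\Mat(T/\fm)=\prod_a\End_k(M_a)$ is both a quotient and a subring of $\Mat(R)$, and the $M_a$ define a homomorphism $\rho_0$ from $G$ to its unit group.

A \emph{lift} to $R$ is a continuous homomorphism $\rho:G\to\Mat(R)^\times$ which reduces to $\rho_0$. We call it \emph{rigid} if, for every $v\in S_0$, the restrictions of $\rho$ and $\rho_0$ to $I_v$ are conjugate under $1+\Mat(\fm)$. We use the same words for homomorphisms defined on a single $G_v$.

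\begin{lem}\label{local}
Let $R'\to R$ be a surjection of quotients of $T$ as above. Every rigid lift $\rho_v:G_v\to\Mat(R)^\times$ comes from a rigid lift of $\rho_0|_{G_v}$ to $R'$.
\end{lem}

\begin{proof}
Conjugating elements lift to $R'$, so we may assume that $\rho_v=\rho_0$ on $I_v$. Write $G_v=I_v\rtimes\widehat\Z$, with $\widehat\Z$ generated by a Frobenius element $\varphi$. Then $u=\rho_v(\varphi)\rho_0(\varphi)^{-1}$ commutes with $\rho_0(I_v)$, which means that
\[ u\in1+\bigoplus_{a,b}e_a\fm e_b\otimes H_{ab}^{I_v}. \]
Lift $u$ to an element $u'$ of the same shape over $R'$. Taking $\rho_0$ on $I_v$ and sending $\varphi$ to $u'\rho_0(\varphi)$ defines the required homomorphism.
\end{proof}

Each $z_x$ is a coboundary on each $I_v$. Therefore
\[ \rho_1(\sigma)=\Bigl(1+\sum_xx\otimes z_x(\sigma)\Bigr)\rho_0(\sigma) \]
is a rigid lift to $T/\fm^2$. Consider the pairs $(\fa,\rho)$ in which $\fa\subseteq\fm^2$ is a closed ideal and $\rho$ is a rigid lift to $T/\fa$ reducing to $\rho_1$. Say that one pair dominates another if it reduces to it. A chain of pairs $(\fa_i,\rho_i)$ is dominated by its inverse limit. Indeed, $T/\bigcap_i\fa_i=\varprojlim T/\fa_i$ by compactness, and for each $v$ the conjugating elements form an inverse system of nonempty compact sets. By Zorn's lemma there is a maximal pair. We fix one, denote it by $(\fa,\rho)$, and put $\Lambda=T/\fa$.

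\subsection*{Relations}

\begin{lem}\label{relations}
The closed ideal $\fa$ has a set of generators, each having a type, with at most
\[ s(H_{ab})+\alpha(H_{ab})+\varepsilon(H_{ab}) \]
generators of type $(a,b)$.
\end{lem}

\begin{proof}
Let $\fa'$ be the closure of $\fm\fa+\fa\fm$, and put $R'=T/\fa'$ and $J=\fa/\fa'$. By Nakayama's lemma it is enough to bound $\dim_ke_aJe_b$. Write $H=H_{ab}$, and put
\begin{align*}
O_1&=\ker\Bigl(H^2(G,H)\to\bigoplus_{v\in S_0}H^2(G_v,H)\Bigr),\\
O_2&=\coker\Bigl(H^1(G,H)\to\bigoplus_{v\in S_0}H^1(G_v,H)/H^1_\ur(K_v,H)\Bigr).
\end{align*}

Choose a continuous map of sets $\widetilde\rho:G\to\Mat(R')^\times$ lifting $\rho$. For each $v\in S_0$, use Lemma \ref{local} to choose a rigid lift $\rho_v'$ of $\rho|_{G_v}$ to $R'$. Since $\fm$ kills $J$ on both sides, conjugation on $\Mat(J)$ factors through $\rho_0$. Define cochains $c$ and $b_v$ with values in $\Mat(J)$ by
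\[ \widetilde\rho(\sigma)\widetilde\rho(\tau)=(1+c(\sigma,\tau))\,\widetilde\rho(\sigma\tau),\qquad \widetilde\rho|_{G_v}=(1+b_v)\rho_v'. \]
Then $c$ is a $2$-cocycle whose restriction to $G_v$ is $db_v$.

Let $f:e_aJe_b\to k$ be a continuous linear form, extended by zero to the other components of $J$. Applying $f$ gives cochains $c_f$ and $b_{v,f}$ with values in $H$, and $f\mapsto[c_f]$ is a linear map to $O_1$. If $f$ lies in its kernel, write $c_f=d\gamma$. The cocycles $b_{v,f}-\gamma$ then define an element of $O_2$ which is independent of $\gamma$ and linear in $f$.

Suppose that this element vanishes as well. We may then choose $\gamma$ so that every $b_{v,f}-\gamma$ is a coboundary on $I_v$. If $f\neq0$, then $\ker f$ is an ideal of $R'$, and $\Mat(R'/\ker f)\to\Mat(\Lambda)$ has kernel $H$. The map $(1-\gamma)\widetilde\rho$ is a lift to $R'/\ker f$. Its restriction to $G_v$ is $(1+b_{v,f}-\gamma)\rho_v'$, so it is rigid. This contradicts the maximality of $(\fa,\rho)$. Hence
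\[ \dim_ke_aJe_b\leq\dim_kO_1+\dim_kO_2. \]

Write $h^i=\dim_kH^i(G,H)$ and $h_v^i=\dim_kH^i(G_v,H)$. The Poitou--Tate sequence \cite[Theorem I.4.10]{Milne} and the equality $\dim_kH^1_\ur(K_v,H)=h_v^0$ give
\[ \dim_kO_1=h^2-\sum_{v\in S_0}h_v^2+\varepsilon(H),\qquad \dim_kO_2=\sum_{v\in S_0}(h_v^1-h_v^0)-h^1+s(H). \]
Tate's Euler characteristic formulas \cite[Theorems I.2.8 and I.5.1]{Milne} read
\[ \sum_{v\in S_0}(h_v^0-h_v^1+h_v^2)=-n\dim_kH,\qquad h^0-h^1+h^2=\alpha(H)-n\dim_kH. \]
It follows that $\dim_kO_1+\dim_kO_2=s(H)+\alpha(H)+\varepsilon(H)-h^0$.
\end{proof}

\subsection*{The image}

Let $L_\infty$ be the maximal unramified pro-$p$ extension of $L$, that is, the union of its Hilbert $p$-class field tower. We call $\Gal(L_\infty/L)$ the \emph{$p$-tower group} of $L$. Finite groups count as $p$-adic analytic.

\begin{lem}\label{image}
If the $p$-tower group of $L$ is $p$-adic analytic, then $\dim_k\Lambda/\fm^j$ is bounded by a polynomial in $j$.
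\end{lem}

\begin{proof}
We first show that $\rho(G)$ spans $\Mat(\Lambda/\fm^j)$ for every $j$. A subalgebra that surjects onto $\Mat(\Lambda/\fm^2)$ is the whole ring, by induction on the powers of $\Mat(\fm)$. So we may take $j=2$ and $\rho=\rho_1$.

Let $B$ be the span of $\rho_1(G)$. As the $M_a$ are absolutely irreducible and pairwise nonisomorphic, $B$ surjects onto $\prod_a\End_k(M_a)$. The $H_{ab}$ are pairwise nonisomorphic absolutely simple bimodules over this product. Hence
\[ B\cap\Mat(\fm/\fm^2)=\bigoplus_{a,b}X_{ab}\otimes H_{ab} \]
for subspaces $X_{ab}\subseteq e_a(\fm/\fm^2)e_b$. Suppose that a nonzero linear form $f$ on $e_a(\fm/\fm^2)e_b$ kills $X_{ab}$. Extend $f$ by zero to $\fm/\fm^2$, and let $R$ be the quotient of $T/\fm^2$ by its kernel. The image of $B$ in $\Mat(R)$ is isomorphic to $\prod_c\End_k(M_c)$, so $G$ acts semisimply on every $\Mat(R)$-module. But the module $\bigoplus_ce_cRe_b\otimes M_c$ is an extension of $M_b$ by $M_a$ with class $\sum_xf(x)[z_x]\neq0$. This contradiction proves that $B=\Mat(T/\fm^2)$.

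Next, $\rho$ carries $\Gal(\overline K/L)$ into the pro-$p$ group $1+\Mat(\fm)$. By rigidity, $\rho$ and $\rho_0$ have the same kernel on every inertia group. Since $p$ is odd, it follows that $\rho$ factors through $\Gal(L_\infty/K)$. Let $\Gamma=\Gal(L_\infty/L)$, and let $\fn$ be the augmentation ideal of $k[[\Gamma]]$. Then $\rho(\fn)\subseteq\Mat(\fm)$, and so
\[ \dim_k\Lambda/\fm^j\leq\dim_k\Mat(\Lambda/\fm^j)\leq[L:K]\,\dim_kk[[\Gamma]]/\fn^j. \]
If $\Gamma$ is $p$-adic analytic, it has an open uniform subgroup, and the graded ring of the completed group algebra of that subgroup is a polynomial ring \cite[Chapters 7 and 8]{DDMS}. The right-hand side is then polynomially bounded.
\end{proof}

\section{Infinite towers above division fields}

\subsection*{A cycle of twists}

Let $m=[K(\zeta_p):K]$ be the order of the mod $p$ cyclotomic character, and assume that $m\geq2$. Let $W$ be an absolutely irreducible representation of $\Gal(\overline K/K)$ of dimension $w$ over $k$. We take $\Sigma=\Z/2m\Z$ and
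\[ M_{2i}=k(i),\qquad M_{2i+1}=W(i), \]
so that $M_{a+2}=M_a(1)$ and $L=K(W,\zeta_p)$.

\begin{thm}\label{criterion}
Suppose that
\begin{enumerate}
\item[(i)] the $2m$ representations $M_a$ are pairwise nonisomorphic;
\item[(ii)] $\dim_kH^0(K_v,W)=w/2$ for every real place $v$ of $K$;
\item[(iii)] both $s(W)$ and $s(W^*(1))$ are at least $\max(2w,3)\sqrt n$.
\end{enumerate}
Then the $p$-tower group of $K(W,\zeta_p)$ is not $p$-adic analytic. In particular, it is infinite.
\end{thm}

\begin{proof}
Let $\Lambda=T/\fa$ be the ring of Section 2. By Lemma \ref{image}, it suffices to verify the hypothesis of Lemma \ref{GSlemma}.

Write each type as $(a,a-d)$ with $1\leq d\leq2m$, and give the arrows of this type degree $d$. Every path of type $(a,a-d)$ then has degree congruent to $d$ modulo $2m$. The generators of $\fa$ lie in $\fm^2$, so they involve only paths of degree at least $2$. We may therefore assign to a generator of type $(a,a-d)$ the degree $d$ if $d\geq2$, and the degree $2m+1$ if $d=1$.

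The modules $H=H_{a,a-d}$ are as follows; the last column uses (ii).
\[
\begin{array}{c|c||c|c}
d & a & H & \alpha(H)\\ \hline
\text{odd}\rule{0pt}{2.5ex} & \text{odd} & W((d-1)/2) & wn/2\\
\text{odd} & \text{even} & W^*((d+1)/2) & wn/2\\
\text{even} & \text{even} & k(d/2) & \leq n\\
\text{even} & \text{odd} & \End_k(W)(d/2) & w^2n/2
\end{array}
\]
Also $\varepsilon(H)=\dim_k\Hom_G(M_a,M_{a-d+2})$, which by (i) is $1$ if $d=2$ and $0$ otherwise.

By Lemma \ref{relations}, the arrows and relations of type $(a,a-d)$ together contribute to \eqref{Pab} at most
\[ \bigl(\alpha(H)+\varepsilon(H)\bigr)t^d\quad\text{if }d\geq2,\qquad -s(H)t+\bigl(s(H)+\alpha(H)\bigr)t^{2m+1}\quad\text{if }d=1. \]
Note that the unknown numbers $s(H)$ have cancelled for $d\geq2$, while for $d=1$ the module $H$ is $W$ or $W^*(1)$. Now put
\[ t=\frac1{2\sqrt n},\qquad \theta=1-t^{2m}\geq\frac{15}{16},\qquad \eta=n(t^2+t^4+\dots+t^{2m})=\frac{n\theta}{4n-1}\leq\frac\theta3. \]
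Summing over odd $d$ and using (iii), we find
\[ \sum_{b\not\equiv a\ (2)}P_{ab}(t)\leq-\beta,\qquad\text{where}\quad\beta=\tfrac12\max(2w,3)\,\theta-\tfrac12wt\eta. \]
Suppose that the sum of the $P_{ab}(t)$ over $b\equiv a\pmod 2$ is at most $c_0$ for even $a$ and at most $c_1$ for odd $a$, where $c_0,c_1>0$. If
\begin{equation}\label{target}
\beta\geq\sqrt{c_0c_1},
\end{equation}
then Lemma \ref{GSlemma} applies, with $u_b=c_0^{-1/2}$ for even $b$ and $u_b=c_1^{-1/2}$ for odd $b$. We check \eqref{target} in two cases.

\emph{Case $1$: $w\geq2$.} Here $\beta\geq11w\theta/12$. The sums over even $d$ are at most $1+t^2+\eta$ and $1+t^2+w^2\eta/2$ respectively, so we may take
\[ c_0=\frac{15+4\theta}{12},\qquad c_1=\frac{w^2}4\cdot\frac{15+8\theta}{12}. \]
Then
\[ \frac{576}{w^2}(\beta^2-c_0c_1)\geq452\theta^2-180\theta-225. \]
The right-hand side equals $225/64$ at $\theta=15/16$ and increases from there.

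\emph{Case $2$: $w=1$.} By (ii), the field $K$ is totally complex. So $n\geq2$ and $\alpha(H)=n/2$ in every row of the table. Moreover $t^2\leq1/8$, $\theta\geq63/64$ and $\eta\leq2/7$. We may take $c_0=c_1=1+\frac18+\frac17<1.3$, whereas $\beta\geq\frac32\cdot\frac{63}{64}-\frac t7>1.4$.
\end{proof}

\subsection*{Elliptic curves over $\Q$}

The unramified classes will come from Kummer theory, as in \cite{SY,PS}. Let $A$ be an abelian variety of dimension $g$ over $K$, and let $c_v(A)$ be its Tamagawa number at a finite place $v$. We regard $A(K_v)/p$ as a subgroup of $H^1(K_v,A[p])$.

\begin{lem}\label{kummer}
If $p\nmid c_v(A)$, then $H^1_\ur(K_v,A[p])\subseteq A(K_v)/p$. The quotient is zero if $v\nmid p$, and has dimension $g[K_v:\Q_p]$ over $\F_p$ if $v\mid p$.
\end{lem}

\begin{proof}
The image of an unramified class in $H^1(K_v,A)$ lies in $H^1(K_v^\ur/K_v,A(K_v^\ur))$, a group of order $c_v(A)$ \cite[Proposition I.3.8]{Milne}. It therefore vanishes, which gives the inclusion. The group $H^1_\ur(K_v,A[p])$ has the same order as $A(K_v)[p]$. The order of $A(K_v)/p$ is the same if $v\nmid p$, and is larger by the factor $p^{g[K_v:\Q_p]}$ if $v\mid p$ \cite[Lemma I.3.3]{Milne}.
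\end{proof}

\begin{thm}\label{ellcurve}
Let $E/\Q$ be an elliptic curve and $p$ an odd prime dividing none of its Tamagawa numbers. Suppose that $E[p]$ is absolutely irreducible over $\Q(\zeta_p)$ and that the $p$-Selmer group of $E$ has dimension at least $5$. Then the $p$-tower group of $\Q(E[p])$ is infinite and is not $p$-adic analytic.

These hypotheses hold for the curve $E_0$ and every odd prime $p$.
\end{thm}

\begin{proof}
Take $W=E[p]$, so that $W^*(1)\cong W$ and $\zeta_p\in\Q(E[p])$. An isomorphism $W\cong W(i)$ would commute with $\Gal(\overline\Q/\Q(\zeta_p))$ and so would be a scalar, forcing $i\equiv0\pmod{p-1}$. This gives (i) of Theorem \ref{criterion}, and (ii) holds because $W$ is odd. By Lemma \ref{kummer}, the everywhere unramified classes have codimension at most $1$ in the Selmer group. Hence $s(W)\geq4$, which is (iii).

The curve $E_0$ has rank at least $5$ \cite{BM}. Its discriminant is $-N$ with $N=19047851$ prime, so it is semistable with trivial Tamagawa numbers. If $E_0[p]$ were reducible, its semisimplification would be $\F_p\oplus\F_p(1)$ \cite[\S5.4]{Serre}, and $p$ would divide $\#E_0(\F_q)$ for every prime $q\nmid Np$. This is impossible, since $\#E_0(\F_2)=5$ and $\#E_0(\F_3)=7$. By Tate uniformization, inertia at $N$ contributes an element of order $p$ to the image of Galois, also when $p=N$. The image therefore contains $\SL_2(\F_p)$ \cite[Proposition 15]{Serre}, and $E_0[p]$ is absolutely irreducible over $\Q(\zeta_p)$.
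\end{proof}

\begin{rmk}
For $p=19047851$, the field $\Q(E_0[p])$ has Galois group $\GL_2(\F_p)$, is unramified outside $p$ and $\infty$, and has an infinite $p$-class field tower. Solvable fields with the last two properties were constructed for every $p$ by Hajir, Maire and Ramakrishna \cite{HMR}.
\end{rmk}

\subsection*{Abelian varieties}

In general $A[p]$ is not absolutely irreducible, and we apply Theorem \ref{criterion} to one of its constituents. We use two standard results.

By Faltings' theorem in its mod $p$ form (see \cite[Chapter IV]{FW} and \cite{Zarhin}), for all large $p$ the Galois module $A[p]$ is semisimple with endomorphism ring $\End_K(A)/p$.

By Raynaud \cite[Corollaire 3.4.4]{Raynaud}, if $p$ is unramified in $K$ and $A$ has good reduction at $v\mid p$, then $I_v$ acts on the composition factors of $(A[p]\otimes\overline\F_p)|_{I_v}$ by characters of the form
\begin{equation}\label{digits}
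\psi^{\,d_0+d_1p+\dots+d_{h-1}p^{h-1}},\qquad d_j\in\{0,1\}.
\end{equation}
Here $\psi$ is a fundamental character of sufficiently divisible level $h$; it has order $p^h-1$. The cyclotomic character is the one with all $d_j=1$.

\begin{thm}\label{abvar}
Let $A$ be an abelian variety of dimension $g\geq1$ over $K$ with $\rank A(K)\geq g(n+C\sqrt n)$, where $C=4$ if $K$ has a real place and $C=6$ otherwise. For all but finitely many $p$, the $p$-tower group of $K(A[p])$ is infinite and is not $p$-adic analytic.
\end{thm}

\begin{proof}
Some simple isogeny factor $A'$ of $A$ satisfies the same inequality, and $K(A'[p])\subseteq K(A[p])$ for large $p$. The $p$-tower group of the larger field surjects onto an open subgroup of that of the smaller field. We may therefore assume that $A$ is simple. Put $\cO=\End_K(A)$, so that $D=\cO\otimes\Q$ is a division algebra.

Take $p>4g$ large enough for Faltings' theorem to apply. Assume also that $p$ is unramified in $K$, that $A$ has good reduction above $p$, and that $p$ divides neither $\#A(K)_{\mathrm{tors}}$, nor any $c_v(A)$, nor the degree of a fixed polarization. Then $m=p-1$ and $A[p]^*(1)\cong A[p]$. Choose $k$ such that $\cO\otimes k$ is a product of matrix algebras over $k$. The irreducible constituents of $A[p]\otimes k$ are then absolutely irreducible, and each has the form
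\[ W=e(A[p]\otimes k) \]
for a primitive idempotent $e\in\cO\otimes k$. Fix such a $W$, of dimension $w$. Since $K(W,\zeta_p)\subseteq K(A[p])$, it is enough to check the hypotheses of Theorem \ref{criterion}.

We begin with (i). Suppose that $W\cong W(i)$ with $0<i<p-1$. Taking determinants shows that $p-1$ divides $iw$. As $w\leq2g$ and $p>4g$, this gives $2\leq i\leq p-3$. Twisting a character \eqref{digits} by the $i$th power of the cyclotomic character then produces base $p$ digits between $2$ and $p-2$. The result is not of the form \eqref{digits}, a contradiction. Similarly, $W\cong k(i)$ with $0\leq i<p-1$ would force $i\in\{0,1\}$. By semisimplicity and self-duality, $A(K)$ would then have a point of order $p$. So (i) holds.

For a finite $\cO/p$-module $Y$, put $\lambda(Y)=\dim_ke(Y\otimes k)$; this is additive in exact sequences. Let $\kappa=\lambda(\cO/p)/\dim_{\F_p}(\cO/p)$. Let $V$ be a finite-dimensional $D$-vector space and $\mathcal Y$ an $\cO$-stable $\Z_p$-lattice in $V\otimes_\Q\Q_p$. The composition factors of $\mathcal Y/p$ do not depend on the lattice, and $V$ is free over $D$. Hence
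\begin{equation}\label{lattice}
\lambda(\mathcal Y/p)=\kappa\dim_\Q V.
\end{equation}
Applying this to $V=H_1(A(\C),\Q)$ gives $w=2g\kappa$. At a real place, complex conjugation commutes with $D$ and fixes a subspace of $V$ of dimension $g$. Applying \eqref{lattice} to that subspace gives (ii).

It remains to prove (iii). By Lemma \ref{kummer}, the kernel of the $\cO$-linear map
\[ A(K)/p\longrightarrow Y=\bigoplus_{v\mid p}\bigl(A(K_v)/p\bigr)\big/H^1_\ur(K_v,A[p]) \]
consists of everywhere unramified classes. By \eqref{lattice}, $\lambda(A(K)/p)=\kappa\rank A(K)$. For $v\mid p$, both $H^1_\ur(K_v,A[p])$ and $A(K_v)_{\mathrm{tors}}/p$ have the same composition factors as $A(K_v)[p]$. Thus $\lambda(Y)=\lambda(\mathcal Y/p)$, where $\mathcal Y$ is the $p$-adic completion of $\prod_{v\mid p}A(K_v)$ modulo torsion. The logarithm identifies $\mathcal Y$ with a lattice in $\Lie(A)\otimes_\Q\Q_p$, so $\lambda(Y)=\kappa gn$ by \eqref{lattice}. Consequently
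\[ s(W)\geq\kappa\bigl(\rank A(K)-gn\bigr)\geq\kappa gC\sqrt n=\tfrac12Cw\sqrt n. \]
The representation $W^*(1)$ is again a constituent of $A[p]\otimes k$ of dimension $w$, so it satisfies the same bound. If $K$ has a real place, then $w\geq2$ by (ii). In both cases $Cw/2\geq\max(2w,3)$, and (iii) follows.
\end{proof}

\section{Infinite towers in smaller rank?}

We have not determined which abelian varieties have infinite towers above almost all their division fields, and we do not claim that rank $5$ is necessary for an elliptic curve over $\Q$. We end by indicating where the argument gives out.

For an elliptic curve over $\Q$, we can use the exact values of $\alpha(\F_p(i))$ in the proof of Theorem \ref{criterion} and leave $t$ free. With $s=s(E[p])$, condition \eqref{target} becomes, as $p\to\infty$,
\[ st\geq\frac{t^3}{1-t^2}+\sqrt{\Bigl(1+t^2+\frac{t^4}{1-t^4}\Bigr)\Bigl(1+t^2+\frac{2t^2}{1-t^2}\Bigr)}. \]
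Numerically, this can be satisfied only when $s$ is at least about $3.5$. So the estimate needs four unramified classes, and one further point is spent on the local condition at $p$. To go lower, one would need other arrows in the quiver, or a reason for some relations to lie deeper than their type requires.

For a curve of rank $0$ or $1$, rational points guarantee no unramified classes at all. Our method likewise says nothing about $\Q(\zeta_p)$ or about the mod $p$ field of Ramanujan's form $\Delta$, for which the infinite families of Joshi and McLeman depend on the Hardy--Littlewood conjecture.

\end{document}
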